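\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sM}{\mathsf M}
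\newcommand{\Mbar}{\overline{\mathsf M}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\vir}{\mathsf{vir}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\hd}{{\hat\delta}}
\newcommand{\he}{{\hat\epsilon}}

\begin{document}

\title[Degenerations and ordinary stable maps]{Gromov--Witten cycles, normal crossings degenerations, and ordinary stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maulik and Ranganathan proved that the Gromov--Witten cycles of a smooth fiber of a simple normal crossings degeneration are generated, under tautological operations, by those of the strata of the special fiber. We give a short proof, in all genera and for all insertions, that uses only ordinary stable maps. It needs no logarithmic or relative invariants, no degeneration formula, no localization and no double ramification cycles. The main step is an induction with Cartier divisors on a stack of curves with line bundles and sections. The argument also works in Chow when the strata have split diagonals, and it recovers the theorem that complete intersections in products of projective spaces have tautological Gromov--Witten cycles.
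\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Gromov--Witten cycles and tautological classes}
Let $X$ be a smooth projective variety and suppose $2g-2+n>0$. The evaluation map $\ev$ and the stabilization map $\mathsf{st}$ of the space of stable maps define the \emph{Gromov--Witten (GW) cycles}
\[
\GW_{g,n,\beta}(\alpha)=\mathsf{st}_*\big(\ev^*\alpha\cap[\Mbar_{g,n}(X,\beta)]^{\vir}\big)
\]
on $\Mbar_{g,n}$. Here $\alpha$ is a cohomology class or a Chow class on $X^n$. Levine and Pandharipande conjectured that in cohomology these cycles are tautological \cite{LP}. Maulik and Ranganathan showed that this property passes from the strata of a normal crossings degeneration to its smooth fibers \cite{MR}. The purpose of this paper is to prove their theorem by simpler means.

\subsection{Results: reconstruction from the strata}
By a \emph{degeneration} we mean a flat projective morphism $\cX\to B$ from a smooth variety to a smooth connected curve, with a fiber
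\[
\cX_0=D_1+\dots+D_k
\]
that is a reduced simple normal crossings (snc) divisor. Its \emph{strata} are the intersections $D_I=\bigcap_{i\in I}D_i$ with $I\neq\emptyset$. Nothing is assumed about the other singular fibers.

The \emph{tautological span} of a collection of classes on the spaces $\Mbar_{g,n}$ is the smallest system of subspaces that contains them and is closed under multiplication by tautological classes and under pushforward along gluing, forgetful and relabelling maps. This is how we read the phrase ``$\mathsf{RH}^\star$-linear span'' in \cite{MR}, where the proof likewise glues classes from different strata.

The following is the principal reconstruction theorem of \cite{MR}, stated there as Theorem~C.

\begin{mainthm}\label{thm:A}
Let $\cX\to B$ be a degeneration and $b$ a regular value. Every cohomological GW cycle of $\cX_b$, with an arbitrary insertion $\alpha\in H^*(\cX_b^n)$, lies in the tautological span of the GW cycles of the strata of $\cX_0$. Hence, if the strata have tautological GW cycles, so does $\cX_b$.
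\end{mainthm}

Say that $Y$ has \emph{split diagonal} if the class of the diagonal lies in the image of $\CH^*(Y)\otimes\CH^*(Y)$. The same proof gives a statement in Chow.

\begin{mainthm}\label{thm:B}
Suppose in addition that $B$ is rational and that all strata have split diagonal. Then the Chow GW cycles of $\cX_b$ with insertions restricted from $\cX^n$ lie in the tautological span of the Chow GW cycles of the strata.
\end{mainthm}

The \emph{Cayley polytope} of lattice polytopes $\Delta_1,\dots,\Delta_m$ is the convex hull of the sets $\Delta_a\times\{e_a\}$, where $e_1,\dots,e_m$ is the standard basis of $\mathbb Z^m$.

\begin{maincor}\label{cor:C}
Let $X$ be a smooth complete intersection in a product of projective spaces. More generally, let $X$ be a smooth complete intersection of base point free divisors in a projective toric variety, and assume that the Cayley polytope of their Newton polytopes has a regular unimodular triangulation. Then the GW cycles of $X$ are tautological, in cohomology for all insertions, and in Chow for insertions from the ambient variety.
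\end{maincor}

This recovers \cite[Theorem~A, Corollaries~B and~D]{MR} for complete intersections in products of projective spaces and for toric hypersurfaces. For two or more equations in other toric varieties, \cite{MR} state the conclusion assuming only that each Newton polytope separately has a regular unimodular triangulation. We do not prove that version of the application. Unrelated triangulations can produce strata that are nontrivial abelian covers of linear varieties, and Lemma~\ref{lem:linear} does not cover those. Theorems~\ref{thm:A} and~\ref{thm:B} are not affected. We also make no claim about the theorems of \cite{MR} on logarithmic invariants, which our argument bypasses.

\subsection{Methods: cycles on a stack of curves with sections}
The equations of the $D_i$ define a smooth map from $\cX$ to a toric stack $\cA$. A map from a curve to $\cA$ is a list of line bundles with sections. The limit of the virtual class of $\cX_b$ is the virtual pullback of an ordinary cycle $\zeta$ on the stack of such lists. The virtual classes of the strata arise in the same way, from the loci where prescribed sections vanish identically on prescribed subcurves. So the problem is to express $\zeta$ through the virtual classes of those loci. We use three observations.

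\begin{enumerate}[(i)]
\item On a smooth curve, a line bundle with a nonzero section is just a divisor. Therefore a locus with fixed dual graph and fixed vanishing orders at the special points fibers over a torus, which records leading coefficients. Call the fibers \emph{leaves}. Plumbing shows that limits of families of leaves are unions of leaves. In particular this holds for $\zeta$.
\item A proper subvariety of a torus is rationally equivalent to zero. So, up to boundary terms, we need only treat the union of all the leaves in a locus.
\item That union is cut out of a vector bundle by imposing one equation at a time. The extra components that appear are again swept out by leaves, and they are more degenerate.
\end{enumerate}

The vector bundle in (iii) exists only when the curves carry enough markings. A separate dimension count lets us assume that they do.

\subsection{Earlier work}
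For $k=2$, reconstruction from the strata rests on Li's degeneration formula \cite{Li} and the relative/absolute correspondence of Maulik--Pandharipande \cite{MP}. The proof in \cite{MR}, which is the only one we know for general $k$, starts from the logarithmic degeneration formula of \cite{MR23}. It then removes exotic insertions, rigidifies rubber targets, analyzes logarithmic $\PP^1$-bundles over the Picard stack, and inverts the degeneration to the normal cone. See \cite{Ran} for a survey and \cite{HHS,Joh} for later work in the logarithmic theory. The present argument replaces the degeneration formula together with Sections~3--8 of \cite{MR}, and uses no result from these papers.

Several ideas are borrowed.
\begin{itemize}
\item Maps to a toric stack serve as a universal problem in Abramovich--Wise \cite{AW}.
\item Raising one vanishing order at a time is the method of Gathmann \cite{Gat} and of Sauvaget \cite{Sau}. Sauvaget's proof that strata of differentials are tautological is the closest precedent for (iii).
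\item Plumbing is a standard way to describe closures of such loci \cite{BCGGM}.
\item Observation (ii) is related to the torus displacement in Wu's splitting formula \cite{Wu}.
\item Twisting at markings to remove $H^1$, and the condition we call tameness, appear in \cite[Section~5.4]{BHPSS}.
\item We treat vanishing cohomology by monodromy and a resolution of the fiber power, as in \cite[Section~2]{MR}; see also \cite{ABPZ}.
\item Corollary~\ref{cor:C} uses toric degenerations as in \cite[Section~9]{MR}, and an induction modelled on the blowup argument of \cite{MP}.
\end{itemize}

\subsection{Outline}
Sections~\ref{sec:systems} and~\ref{sec:leaves} contain the induction, and involve no target variety. Section~\ref{sec:limit} applies it to the limit of the virtual class. Section~\ref{sec:mark} supplies the extra markings. Section~\ref{sec:final} deduces the results above.

\subsection{Conventions}
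The ground field is $\mathbb C$ and all coefficients are rational. We use Kresch's Chow groups \cite{Kre}, for stacks of finite type with affine stabilizers. A cycle on a smooth stack acts, with supports, on the Chow groups of a stack mapping to it; see the appendices of \cite{BS}.

In cohomology, curve classes are taken in $H_2(\cX_b;\mathbb Z)$ modulo torsion. In Chow they are recorded by their degrees on divisors of $\cX$, or of the ambient variety in Corollary~\ref{cor:C}. Curve classes are likewise recorded by intersection numbers in \cite[Section~1.2]{MR}.

\section{Curves with sections}\label{sec:systems}

\subsection{Systems}
Let $T$ be the kernel of the product map $\Gm^k\to\Gm$. A $T$-torsor is a list of line bundles $L_1,\dots,L_k$ with a trivialization of their product. Any $k-1$ of the $L_i$ may be chosen freely, and they determine the torsor.

Fix a genus and a nonempty set of markings $p_j$. Some of the markings, possibly none, are declared \emph{anchored}. A \emph{graph} is the dual graph of a prestable curve with a $T$-torsor, decorated by genera and by the degrees of the $L_i$. Legs count as half-edges, and $p_h$ is the point attached to a half-edge $h$.

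Fix a finite set $\mathscr G$ of graphs that is closed under edge contraction. All stacks below are restricted to the open locus where the graph of the whole curve lies in $\mathscr G$. On this locus we assume that
\begin{equation}\label{eq:vanish}
H^1\big(C,L_i(N\textstyle\sum_jp_j)\big)=0\qquad\text{for }N\gg0,
\end{equation}
for every $i$ such that sections of $L_i$ are considered. The same vanishing then holds on any partial normalization of a subcurve, because restriction is surjective on $H^1$.

\begin{definition}
A \emph{system} $\delta$ consists of the following data.
\begin{enumerate}[(i)]
\item A graph $\Gamma\in\mathscr G$ and an index $i(v)\in\{1,\dots,k\}$ for each vertex. The pairs $(v,i)$ with $i\ne i(v)$ are the \emph{slots}.
\item A finite set of \emph{variables}. These are scalars $y_a$ and, for some of the slots, a section
\[
s_{v,i}\in H^0\big(C_v,L_i(-\textstyle\sum_h m_{h,i}\,p_h)\big).
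\]
The sum is over the half-edges at $v$, and the \emph{orders} $m_{h,i}\in\mathbb Z$ are prescribed. The \emph{coefficient} $s_{h,i}$ is the value of $s_{v,i}$ at $p_h$, as a section of the twisted bundle.
\item A set of equations called \emph{ties}. A tie reads either $s_{h,i}=s_{h',i}$ for an edge $\{h,h'\}$, or $s_{j,i}=y^c$ for an anchored leg $j$ and a monomial $y^c$. The orders involved are zero, and no coefficient occurs in two ties.
\item A torus $G$, a homomorphism $G\to T$ for each anchored leg, and a character of $G$ for each variable, such that the action below preserves each tie.
\end{enumerate}
\end{definition}

Consider the stack of prestable curves $C_v$ glued along $\Gamma$, with a $T$-torsor of the given degrees trivialized at the anchored markings, and with values of the variables satisfying the ties. The torus $G$ acts by changing the trivializations and scaling the variables. Let $\fS_\delta$ be the quotient stack. Forgetting the variables gives a map to a smooth irreducible stack $\fB_\delta$.

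By \eqref{eq:vanish}, if we set all orders equal to $-N$ and drop the ties, we obtain a vector bundle over $\fB_\delta$. Inside its total space, $\fS_\delta$ is the zero locus of a section of a second vector bundle, given by jets at the $p_h$ and by the ties. The localized Euler class is a virtual class
\[
[\delta]\in\CH_*(\fS_\delta),
\]
independent of $N$. Localized Euler classes are multiplicative, so the equations may be imposed one at a time \cite[Example~17.3.6]{Ful}.

\subsection{Faces and standard classes}

\begin{definition}\label{def:face}
A \emph{face} of $\delta$ is a system $\epsilon$, with the same torus $G$, obtained in two stages.

First replace $\Gamma$ by a graph contracting onto it. A vertex above $v$ inherits the index $i(v)$ and a copy of each section at $v$. These copies have order zero at the new half-edges and are tied along the new edges.

Then delete some variables, which means setting them to zero, and raise some orders. A side of a tie \emph{vanishes} if it involves a deleted variable or a raised order. We require that in each tie both sides vanish or neither does. Ties whose sides vanish are discarded.
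\end{definition}

Gluing gives a finite morphism $\fS_\epsilon\to\fS_\delta$. A face of a face is a face.

\begin{definition}
A \emph{basic class} on $\fB_\delta$ is a polynomial in the classes $\psi_h$ and $c_1(L_i|_{p_h})$, the first Chern classes of characters of $G$, and the Chern classes of $R\pi_{v*}L_i$ for slots $(v,i)$. Here $\pi_v$ is the universal curve $C_v$.

A class on $\fS_\delta$ is \emph{standard} if it is a linear combination of pushforwards of classes $\gamma\cap[\epsilon]$, where $\epsilon$ is a face and $\gamma$ is basic on $\fB_\epsilon$. A class on an open substack is standard if it is the restriction of a standard class.
\end{definition}

A system is \emph{full} if every slot carries a section and all the numbers
\[
z_{v,i}=\deg L_i|_{C_v}-\textstyle\sum_hm_{h,i}
\]
are nonnegative. Their sum is the number of \emph{free zeros}.

A \emph{completion} $\hd$ of $\delta$ is a full system obtained by placing a new section in each empty slot. The new sections have arbitrary orders and occur in no tie. For each of them, $G$ acquires a factor $\Gm$ that scales that section alone. Let
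\[
\PP_{\hd/\delta}\subset\fS_\hd
\]
be the open locus where no new section is zero. The forgetful map $p\colon\PP_{\hd/\delta}\to\fS_\delta$ is projective, and it has a relatively ample basic divisor class $\xi$.

Finally, we say that $\delta^+$ arises from $\delta$ by \emph{imposing one equation} if it has one more tie, or if one order $m_{h,i}$, whose coefficient is in no tie, is raised by one. In the second case the equation is $s_{h,i}=0$. In both cases $\fS_{\delta^+}\subset\fS_\delta$ is the zero locus of a section of a line bundle with basic first Chern class.

\begin{lemma}\label{lem:ops}
The following operations preserve standard classes:
\begin{enumerate}[(i)]
\item pushforward from a face;
\item the Gysin map $\CH_*(\fS_\delta)\to\CH_{*-1}(\fS_{\delta^+})$ for imposing one equation;
\item pushforward along $p\colon\PP_{\hd/\delta}\to\fS_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
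Part (i) holds by definition. For (ii), restrict the equation to a face $\epsilon$ of $\delta$. There are three cases.
\begin{itemize}
\item It becomes $0=0$. Then $\epsilon$ is a face of $\delta^+$, and the Gysin map multiplies by a basic class.
\item It is a tie, or it becomes $s_{h,i}=0$. Then the Gysin map sends $[\epsilon]$ to the class of the face of $\delta^+$ obtained by adding that tie or raising that order.
\item It becomes $y^c=0$. Then the Gysin map is the sum of those for the equations $y_a=0$, with weights $c_a$. Setting $y_a=0$ deletes $y_a$, and turns each tie containing $y_a$ into an equation $s_{j,i}=0$, which raises an order. The result is again the class of a face of $\delta^+$.
\end{itemize}

For (iii), let $\epsilon$ be a face of $\hd$. The copies of a new section are tied only to each other. So $\epsilon$ consists of a face $\epsilon_0$ of $\delta$ and, for each new section, a vector in the kernel of a map $E_0\to E_1$ of vector bundles with basic Chern classes. Over $\PP_{\hd/\delta}$, the class $[\epsilon]$ is obtained by pulling $[\epsilon_0]$ back to the product of the bundles $\PP(E_0)$ and cutting by sections of the bundles $E_1(1)$. By the projective bundle formula, any basic multiple of it pushes forward to a basic multiple of $[\epsilon_0]$.
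\end{proof}

\section{Leaves and their closures}\label{sec:leaves}

\subsection{The torus of leading coefficients}
Let $\delta$ be full. Let $\fV_\delta\subset\fS_\delta$ be the open locus where every $C_v$ is smooth and no variable is zero. The \emph{cell} $\fC_\delta\subset\fV_\delta$ is the open locus where, in addition, no coefficient is zero.

A \emph{frame} at a point of the cell consists of a lift to the stack before division by $G$, a trivialization of the $T$-torsor at each node and unanchored marking, and a nonzero tangent vector at each $p_h$. Frames form a torsor under a torus $\Theta$. A frame turns the coefficients and the scalars into a list of nonzero numbers. The lists satisfying the ties form a torus $\mathbb K$, since each tie solves for a coefficient that occurs in no other tie.

A line bundle on $C_v$ with a nonzero meromorphic section is determined by the divisor of the section, up to unique isomorphism. Given a tangent vector at $p_h$, a trivialization of the bundle at $p_h$ is equivalent to a nonzero value for the leading coefficient. The bundles in the slots at $v$ freely determine the $T$-torsor on $C_v$, and the trivializations determine the gluing. Hence
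\begin{equation}\label{eq:framed}
\{\text{framed points of }\fC_\delta\}\;\cong\;\mathfrak F\times\mathbb K.
\end{equation}
Here $\mathfrak F$ is the smooth irreducible stack of smooth pointed curves $C_v$ with nonzero tangent vectors at the $p_h$, and with effective divisors $F_{v,i}$ of degree $z_{v,i}$ avoiding the $p_h$.

The torus $\Theta$ acts on $\mathbb K$ through a homomorphism. Its cokernel is a torus $\TT_\delta$, and \eqref{eq:framed} gives a smooth surjection with irreducible fibers
\[
\lambda\colon\fC_\delta\to\TT_\delta.
\]
For an irreducible closed subvariety $K\subset\TT_\delta$, let $Z_K$ be the closure of $\lambda^{-1}(K)$ in $\fS_\delta$. It is irreducible. We write $Z_\delta$ for the closure of the whole cell.

For example, take $k=2$ and two vertices joined by two edges, with no ties, scalars or anchored legs. If all orders are zero and $G$ scales the two sections of $L_1$ independently, then $\TT_\delta=\Gm$ and $\lambda$ is the holonomy around the loop.

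\begin{definition}
Let $\delta$ be any system. A \emph{chart} of $\delta$ is a face $\epsilon$ with a completion $\he$. It gives a map
\[
\fC_\he\to\fS_\epsilon\to\fS_\delta.
\]
A \emph{leaf} of $\fS_\delta$ is the image of a fiber of $\lambda$ in some chart. An integral closed substack of $\fS_\delta$ is \emph{foliated} if it is the closure of the image of $\lambda^{-1}(K)$, for some chart and some irreducible closed $K\subset\TT_\he$.
\end{definition}

\begin{lemma}\label{lem:components}
\begin{enumerate}[(i)]
\item If a closed substack of $\fS_\delta$ is a union of leaves, then its irreducible components are foliated.
\item Let $\delta^+$ arise from $\delta$ by imposing one equation. A foliated substack of $\fS_\delta$ that lies in $\fS_{\delta^+}$ is foliated in $\fS_{\delta^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z$ be a component. Leaves are irreducible, so a general point of $Z$ lies on a leaf contained in $Z$. There are countably many charts and $\mathbb C$ is uncountable. So for some chart, the leaves of that chart contained in $Z$ are dense in $Z$. They are indexed by a subset of $\TT_\he$, which is closed because $\lambda$ is open. One of its irreducible components is the required $K$.

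(ii) On the cell of the given chart, each side of the equation is either identically zero or nowhere zero. If both sides are zero, then $\epsilon$ is already a face of $\delta^+$. Otherwise neither is, and the equation is a tie. Adding it to $\epsilon$ and $\he$ gives a chart of $\delta^+$. The cell of that chart is the preimage of a subtorus of $\TT_\he$ containing $K$.
\end{proof}

\subsection{Limits of leaves}

\begin{proposition}\label{prop:closure}
Let $\delta$ be full. Then $Z_K\smallsetminus\fC_\delta$ is a union of leaves.
\end{proposition}

\begin{proof}
Let $x\in Z_K\smallsetminus\fC_\delta$. Choose a map from a small disk, with coordinate $\tau$, to $Z_K$, sending $0$ to $x$ and the punctured disk into $\lambda^{-1}(K)$. We read off a leaf through $x$ from this arc, and then transplant the arc to every other point of the leaf. The disk is shrunk as needed.

\smallskip\noindent{\sc Step I. A leaf through $x$.}
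The arc consists of families of curves $\mathcal C_v$, smooth for $\tau\neq0$, with a torsor, sections $s_{v,i}$ and scalars $y_a(\tau)$. Choose a local coordinate along each section $p_h$. At each node of the central fiber of $\mathcal C_v$, choose coordinates in which the family is $uu'=\tau^\ell$. Choose a frame along the arc, with tangent vectors given by the coordinates, and also trivialize the torsor at these new nodes.

Let $\epsilon$ be the face of $\delta$ recording the dual graph of $x$, the variables that are nonzero at $x$, and their exact orders. It differs from $\delta$ because $x\notin\fC_\delta$. For a component $C_w$ of the central fiber of $\mathcal C_v$, let $a_{w,i}$ be the order of vanishing of $s_{v,i}$ along $C_w$. Then
\[
\sigma_{w,i}=(\tau^{-a_{w,i}}s_{v,i})|_{C_w}
\]
is a nonzero meromorphic section on the normalization of $C_w$, with poles only at special points. It is the section given by $x$ when $a_{w,i}=0$. The other $\sigma_{w,i}$, with their exact orders, fill the empty slots of $\epsilon$. We obtain a completion $\he$ and a framed point $\hat x\in\fC_\he$ above $x$. The leaf of $\hat x$ misses $\fC_\delta$, because $\epsilon\ne\delta$.

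Let $\hat x'$ be any point with $\lambda(\hat x')=\lambda(\hat x)$, and let $x'$ be its image in $\fS_\delta$. We must show that $x'\in Z_K$. Frame $\hat x'$ so that it has the same image in $\mathbb K$ as $\hat x$. Let $C'_w$ and $F'_{w,i}$ be its curves and divisors.

\smallskip\noindent{\sc Step II. An arc through $x'$.}
Choose local coordinates at the special points of the $C'_w$ that induce the tangent vectors of the frame. Plumb the new nodes by the same equations $uu'=\tau^\ell$. This gives families $\mathcal C'_v$ that are identified with $\mathcal C_v$ near every special point of the central fiber, and are products away from the nodes.

The divisor of $s_{v,i}$, as a meromorphic section of $L_i$ on $\mathcal C_v$, has three parts:
\begin{enumerate}[(a)]
\item the vertical divisor $\sum_wa_{w,i}C_w$;
\item horizontal branches through special points of the central fiber;
\item horizontal branches through other points.
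\end{enumerate}
On $\mathcal C'_v$, take the sum of $\sum_wa_{w,i}C'_w$, the branches (b) transported by the local identifications, and the constant branches through the $F'_{w,i}$. This divisor is Cartier: near a special point it agrees with the old one, and elsewhere $\mathcal C'_v$ is smooth. It defines a line bundle $L'_i$ with a meromorphic section $s'_{v,i}$.

Near each special point there is a unique isomorphism $(L_i,s_{v,i})\cong(L'_i,s'_{v,i})$. Use it to transport the trivializations, glue along the edges of $\Gamma$, and keep the scalars $y_a(\tau)$. The coefficients of the new family are the same functions of $\tau$ as those of the old one. So the new family is an arc in $\fS_\delta$, and it lies in $\lambda^{-1}(K)$ for $\tau\ne0$.

Applying Step~I to the new arc gives a framed point of $\fC_\he$ with the same images in $\mathfrak F$ and $\mathbb K$ as $\hat x'$. By \eqref{eq:framed} it is $\hat x'$. Thus the new arc passes through $x'$.
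\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:foliated}
The fundamental class of a foliated substack is standard.
\end{theorem}

\begin{proof}
We prove the following for every system $\delta$ with a completion $\hd$.

\smallskip\noindent\textbf{Claim.} \emph{For each irreducible closed $K\subset\TT_\hd$, the class $[Z_K]$ is standard on $\PP_{\hd/\delta}$.}

\smallskip
The claim for a chart $(\epsilon,\he)$ implies the theorem for every foliated $Z$ with that chart. Indeed, $Z_K\cap\PP_{\he/\epsilon}\to Z$ is projective and surjective, say of relative dimension $r$. So $\xi^r\cap[Z_K]$ pushes forward to a positive multiple of $[Z]$, and parts (i) and (iii) of Lemma~\ref{lem:ops} apply.

We use lexicographic induction on the following numbers:
\begin{enumerate}[(1)]
\item minus the number of edges, which is bounded because $\mathscr G$ is finite;
\item the number of variables of $\delta$;
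\item the number of free zeros of $\hd$;
\item the number of ties.
\end{enumerate}
In the four steps below, all classes are restricted to $\PP_{\hd/\delta}$.

\smallskip\noindent{\sc Step I. Foliated substacks of $\fS_\hd$ that miss the cell are standard.}
Let $Z$ be such a substack meeting $\PP_{\hd/\delta}$, with chart $(\epsilon,\he)$. Then $\epsilon\ne\hd$. If $\epsilon$ has more edges than $\delta$, the claim holds for this chart by induction.

Otherwise the graph is unchanged. Since $Z$ meets $\PP_{\hd/\delta}$, the face $\epsilon$ retains all the new sections of $\hd$. Removing them, with their factors $\Gm$, leaves a face $\delta'$ of $\delta$, and $\he$ is a completion of $\delta'$. Either $\delta'$ has fewer variables than $\delta$, or it has the same variables and $\he=\epsilon$ has fewer free zeros than $\hd$. So the claim holds for $(\delta',\he)$. Now $\PP_{\he/\delta'}$ is the preimage of $\PP_{\hd/\delta}$ in $\PP_{\he/\epsilon}$. Pushing forward as above shows that $[Z]$ is standard.

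If $Z$ even misses $\fV_\hd$, then $\epsilon$ has more edges or fewer variables than $\hd$. In that case only the numbers (1) and (2) were used.

\smallskip\noindent{\sc Step II. Proper subvarieties of the torus.}
Suppose $K\ne\TT_\hd$. A torus is open in an affine space, so
\[
[K]=\textstyle\sum_l\operatorname{div}(f_l)
\]
for rational functions $f_l$ on subvarieties $K_l\subset\TT_\hd$. Regard $f_l\circ\lambda$ as a rational function on $Z_{K_l}$. Since $\lambda$ is smooth, the sum of the divisors of these functions is $[Z_K]$ plus a combination of components of the substacks $Z_{K_l}\smallsetminus\fC_\hd$. Those components are foliated by Proposition~\ref{prop:closure} and Lemma~\ref{lem:components}, hence standard by Step~I. So $[Z_K]$ is standard. It remains to treat $Z_\hd$.

\smallskip\noindent{\sc Step III. Removing a tie.}
Suppose $\delta$ has a tie. Remove it to obtain $(\delta^-,\hd^-)$. By induction $[Z_{\hd^-}]$ is standard. The tie cuts out a Cartier divisor on $Z_{\hd^-}$, whose class on $\fS_\hd$ is standard by Lemma~\ref{lem:ops}(ii).

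This divisor meets $\fC_{\hd^-}$ in the irreducible stack $\fC_\hd$. So it is a positive multiple of $[Z_\hd]$ plus components of $Z_{\hd^-}\smallsetminus\fC_{\hd^-}$. The latter are foliated in $\fS_\hd$ by Proposition~\ref{prop:closure} and both parts of Lemma~\ref{lem:components}. They are standard by Step~I, and therefore so is $[Z_\hd]$.

\smallskip\noindent{\sc Step IV. Systems without ties.}
Keep the graph and the variables fixed, and let the orders vary. If all orders equal $-N$ with $N\gg0$, then $\fS_\hd$ is a vector bundle over $\fB_\hd$, and $[Z_\hd]=[\hd]$ is standard. Every full system without ties is reached from such a one by raising orders one at a time. So suppose that $\hd$ arises from $\hd^-$ by imposing $s_{h,i}=0$, and that $[Z_{\hd^-}]$ is standard.

For a full system without ties, the stack $\fV$ is irreducible: its points are given by smooth curves, arbitrary effective divisors of fixed degrees, and nonzero gluing constants and scalars. Hence $\fV_{\hd^-}$ is open in $Z_{\hd^-}$, and the equation cuts it in the irreducible stack $\fV_\hd$. As in Step~III, the divisor of $s_{h,i}$ on $Z_{\hd^-}$ is standard. It is a positive multiple of $[Z_\hd]$ plus foliated substacks that miss $\fV_\hd$. By the last paragraph of Step~I these are standard, whatever the number of free zeros. Thus $[Z_\hd]$ is standard.
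\end{proof}

\section{The limit of the virtual class}\label{sec:limit}

\subsection{Tautological operators}\label{sec:operators}
Let $Y$ be smooth and projective. A \emph{tautological operator} on $\Mbar_{g,n}(Y,\beta)$ is a linear combination of boundary strata decorated by $\psi$ classes, evaluation classes and twisted $\kappa$ classes, viewed as an operational Chow class \cite[Section~2]{Bae}.

We use the usual calculus of these classes \cite{Bae,BS}. They are closed under products, and under pullback along forgetful maps and embeddings of targets. The pullback along a gluing map is a sum of products of tautological operators at the vertices. If a line bundle on the universal curve has tautological first Chern class, then the Chern classes of its derived pushforward are tautological operators, by Mumford's Riemann--Roch calculation \cite{Mum}.

\begin{lemma}\label{lem:operators}
Let $\gamma$ be a tautological operator and suppose $2g-2+n>0$. Then
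\[
\mathsf{st}_*\big(\ev^*\alpha\cdot\gamma\cap[\Mbar_{g,n}(Y,\beta)]^\vir\big)
\]
lies in the tautological span of the GW cycles of $Y$. This holds in cohomology, and in Chow if $Y$ has split diagonal.
\end{lemma}

\begin{proof}
The splitting axiom \cite{Beh} and the K\"unneth decomposition of the diagonal reduce us to a graph with one vertex. Vertices contracted by stabilization contribute only numbers. Twisted $\kappa$ classes are pushforwards of $\psi$ and evaluation classes at extra markings, so we may assume that $\gamma$ is a monomial in $\psi$ classes. Now $\psi_j-\mathsf{st}^*\psi_j$ is the boundary divisor where $p_j$ lies alone on a rational tail. Splitting along this divisor, we conclude by induction on the degree of $\gamma$.
\end{proof}

\subsection{Setup}\label{sec:setup}
Let $\cX\to B$ be a degeneration. Shrink $B$, keeping $0$ and $b$, so that it is affine, $\cX_0$ is the only singular fiber, and there is an \'etale function $t\colon B\to\A^1$ vanishing exactly at $0$. Fix $g$, $n\ge1$, and a degree $e$ with respect to a relatively very ample line bundle.

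Choose a projective resolution $\cE\to\cX^n_B$ of the fiber power. We take it to be an isomorphism where $\cX^n_B\to B$ is smooth, and such that $\cE_0=\sum_{a=1}^{q}c_aE_a$ has snc support. For $d\ge0$, set
\[
\sM^d=\Mbar_{g,n+d}(\cX,e)\times_{\cX^n}\cE,
\]
using the first $n$ markings. Over $B\smallsetminus0$ this is the space of stable maps to the fibers, and it has its relative virtual class. Let
\[
V^d\in\CH_*(\sM^d_0)
\]
be the specialization of that class to the fiber over $0$. If $\rho\colon\sM^d\to\sM^0$ forgets the last $d$ markings, then $V^d=\rho^*V^0$.

We now describe the classes through which $V^d$ will be expressed. Choose a dual graph $\Gamma$, a nonempty set $I_v$ and a curve class $\beta_v$ on $D_{I_v}$ for each vertex, and a stratum $E_J$ of $\cE_0$. For $j\le n$, assume that the $j$th projection maps $E_J$ into $D_{I_v}$, where $v$ carries $p_j$. Form the fiber product
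\begin{equation}\label{eq:glued}
\sM_\Gamma=\prod_v\Mbar_{g_v,n_v}(D_{I_v},\beta_v)\ \times_{\prod_hD_{I_{v(h)}}}\ \Big(E_J\times\prod_{\text{edges }vv'}D_{I_v\cup I_{v'}}\Big).
\end{equation}
Here $h$ runs over the halves of edges and the first $n$ legs. The base and the last factor are smooth and projective. So $\sM_\Gamma$ has a virtual class, the Gysin pullback of the product of the virtual classes at the vertices. Multiply it by tautological operators at the vertices and by a Chow class on $E_J$, and push forward to $\sM_0^d$. We call a linear combination of the resulting classes a \emph{glued class}.

\subsection{The limit on the tame locus}
Call a stable map \emph{tame} if its components without markings form a disjoint union of trees of contracted rational curves. This is an open condition.

\begin{proposition}\label{prop:tame}
On the tame locus of $\sM_0^d$, the class $V^d$ agrees with a glued class.
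\end{proposition}

\begin{proof}
{\sc Step I. The universal problem.}
The function $t$ trivializes $\bigotimes_i\cO(D_i)$. The bundles $\cO(D_i)$ and their canonical sections therefore define a map
\[
\cX\to\cA=[\A^k/T].
\]
In the same way we get $\cE\to\cA'=[\A^q/G]$, where $G\subset\Gm^q$ is the kernel of the character $y^c=\prod y_a^{c_a}$. This is a torus because some $c_a$ equals $1$. Both maps are smooth, by the snc condition.

The pullback of $D_i$ under the $j$th projection $\cE\to\cX$ is cut out by a monomial $y^{c_{ij}}$, and $\prod_iy^{c_{ij}}=y^c$. These monomials define a map $\cA'\to\cA^n$ compatible with $\cE\to\cX^n$. Writing $\fM(-)$ for stacks of prestable maps, we obtain
\[
\varphi\colon\sM^d\to\fU=\fM_{g,n+d}(\cA)\times_{\cA^n}\cA'.
\]
Declare the first $n$ markings anchored. Then $\fU$ is the quotient by $G$ of the stack of curves with a $T$-torsor trivialized at those markings, sections $s_1,\dots,s_k$, and scalars satisfying $s_i(p_j)=y^{c_{ij}}$. It carries the function $t=s_1\cdots s_k$, and the locus $t\ne0$ is $\fM_{g,n+d}\times\Gm$.

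The map $\varphi$ has a perfect relative obstruction theory, whose tangent complex is the homotopy fiber of
\[
R\pi_*f^*T_{\cX/\cA}\oplus T_{\cE/\cA'}\longrightarrow\bigoplus_{j\le n}\ev_j^*T_{\cX/\cA}.
\]
Where $t\neq0$, this is the usual complex $R\pi_*f^*T_{\cX/B}$. The virtual pullback $\varphi^!$ commutes with projective pushforward and with Gysin maps, and it is functorial for compatible obstruction theories \cite[Section~4]{Man}.

Restrict $\sM^d$ to the tame locus. Let $\mathscr G$ consist of the graphs of tame maps and their contractions, and restrict $\fU$ accordingly. Then \eqref{eq:vanish} holds for every $i$, by Serre duality. Indeed, for $N\gg0$ a section of $\omega_C\otimes L_i^{-1}(-N\sum p_j)$ vanishes on the marked components. What remains is a section of the dualizing sheaf of a union of rational trees, and this is zero.

Let $Z\subset\fU$ be the closure of the locus $t\neq0$. Let $\zeta$ be the divisor of $t$ on $Z$, a cycle on $\fU_0=\{t=0\}$. The class $\varphi^![Z]$ extends the relative virtual class, so
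\[
V^d=\varphi^!\zeta.
\]

\smallskip\noindent{\sc Step II. The cycle $\zeta$ is standard.}
The stack $\fU$ is like a system with one vertex, except that it has all $k$ sections. Define its faces as in Definition~\ref{def:face}, with the following change: the indices $i(v)$ are arbitrary, and the section $s_{v,i(v)}$ must be deleted. A face $\delta$ is then a system, with a finite map $\fS_\delta\to\fU_0$. Charts and leaves are defined as before.

The proof of Proposition~\ref{prop:closure} shows that $Z\cap\fU_0$ is a union of leaves. To see this, take an arc through a point $x\in Z\cap\fU_0$ whose general point has a smooth curve and $t\ne0$. On each component $C_w$ of $x$ some $s_i$ vanishes identically, and we let $i(w)$ be such an index. Step~I of that proof now gives a chart and a leaf through $x$, with no free zeros. In Step~II, transplant the divisors of all $k$ sections. They are vertical and their sum is the divisor of $t(\tau)$, both before and after transplanting. So the new line bundles form a $T$-torsor with $\prod s_i'=t(\tau)$, and the new arc lies in $Z$.

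By the argument of Lemma~\ref{lem:components}(i), each component of $\zeta$ is the image of a foliated substack of some $\fS_\delta$. By Theorem~\ref{thm:foliated}, the class $\zeta$ is a linear combination of pushforwards of classes $\gamma\cap[\delta]$, with $\delta$ a face of $\fU$ and $\gamma$ basic.

\smallskip\noindent{\sc Step III. Standard classes pull back to glued classes.}
For a face $\delta$, let $I_v$ be the set of indices of the sections deleted at $v$. It is nonempty. Let $J$ index the deleted scalars.

Among the faces with these data there is a largest. In it, an order equals one if the coefficient was tied to a side containing a deleted variable, and equals zero otherwise. Any other such face is cut out of the largest by further equations $s_{h,i}=0$, taken one at a time. So its class pushes forward to a basic multiple of the class of the largest, and we may assume that $\delta$ is the largest.

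Let $\cA_I\subset\cA$ and $\cA'_J\subset\cA'$ be the substacks where the coordinates indexed by $I$ and $J$ vanish. Then
\begin{equation}\label{eq:univglued}
\fS_\delta=\prod_v\fM_{g_v,n_v}(\cA_{I_v})\ \times_{\prod_h\cA_{I_{v(h)}}}\ \Big(\cA'_J\times\prod_{\text{edges }vv'}\cA_{I_v\cup I_{v'}}\Big),
\end{equation}
restricted to the given degrees and to $\mathscr G$. The maps $\cA'_J\to\cA_{I_v}$ at the anchored legs exist because the two sides of a tie vanish together.

Read the mapping stacks and fiber products in \eqref{eq:glued}, \eqref{eq:univglued} and $\varphi$ as derived stacks \cite{STV}. The derived stack of maps to $\cA_I$ is the total space of $\bigoplus_{i\notin I}R\pi_*L_i$ over the stack of torsors. Hence the virtual class of \eqref{eq:univglued} is $[\delta]$. Moreover,
\[
D_I=\cX\times_\cA\cA_I,\qquad E_J=\cE\times_{\cA'}\cA'_J,
\]
and a map from a glued curve is a collection of maps from its pieces that agree at the nodes. Since fiber products commute, the derived base change of $\varphi$ to $\fS_\delta$ is the tame locus of $\sM_\Gamma$, summed over the possible $\beta_v$. The obstruction theories are therefore compatible, and
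\[
\varphi^![\delta]=\textstyle\sum[\sM_\Gamma]^\vir.
\]
Finally, characters of $G$ pull back to divisor classes on $E_J$. The other basic classes pull back to tautological operators at the vertices.
\end{proof}

\section{Marking every component}\label{sec:mark}

\subsection{Reduction to the tame locus}
We now recover $V^0$ from the restriction of $V^d$ to the tame locus. The idea is to place the extra markings at the zeros of a general section of a very positive line bundle on the curve. Theorem~\ref{thm:foliated} shows that this is a tautological condition. Embed $\cX_0$ in $\PP^m$ by the chosen very ample bundle.

\begin{proposition}\label{prop:eta}
For a suitable $d$ there is a tautological operator $\eta$ on $\Mbar_{g,n+d}(\PP^m,e)$ whose pullback to $\sM_0^d$ has the following properties:
\begin{enumerate}[(i)]
\item $\rho_*(\eta\cap\rho^*c)=c$ for every $c\in\CH_*(\sM_0^0)$;
\item $\rho_*(\eta\cap c')=0$ for every $c'\in\CH_*(\sM_0^d)$ supported on maps that are not tame.
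\end{enumerate}
\end{proposition}

\begin{proof}
{\sc Step I. Construction.}
On the domain of an $n$-pointed stable map $f\colon C\to\PP^m$ of genus $g$ and degree $e$, put
\[
H=\big(\omega_C(p_1+\dots+p_n)\otimes f^*\cO(3)\big)^{\otimes N},\qquad d=\deg H.
\]
By stability, $H$ has degree at least $N$ on each component. Let $\fP$ be the stack of $n$-pointed prestable curves with a line bundle $H$, restricted to the graphs that arise in this way and their contractions. The number of nodes is bounded independently of $N$. So for large $N$ we have $H^1(C,H)=0$ on all of $\fP$, and $p\colon\PP(\pi_*H)\to\fP$ is a projective bundle, of relative dimension $r=d-g$.

Let $\rho\colon\fP^d\to\fP$ be the $d$-fold iterated universal curve, with new markings $q_1,\dots,q_d$. Then $\sM_0^d=\sM_0^0\times_\fP\fP^d$. The rational components created by the new markings are exactly those on which $H$ has degree zero. Hence $\fP^d$ is an open substack of the stack of $(n+d)$-pointed curves with a line bundle, defined by finitely many graphs; see \cite{Cos}. On it we still have $H^1(H)=0$.

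Apply Sections~\ref{sec:systems} and~\ref{sec:leaves} with $k=2$, $L_1=H$, $i(v)=2$ and no anchored markings. Then $\fP^d=\fS_\delta$, where $\delta$ has one vertex, no variables and trivial $G$. Complete $\delta$ by a section of order $1$ at each $q_l$ and order $0$ at each $p_j$. Let
\[
W=Z_\hd\cap\PP_{\hd/\delta}\ \subset\ \PP(\pi_*H)\times_\fP\fP^d.
\]
This is the closure of the locus where $C$ is smooth and the section has divisor $\sum q_l$. Define
\[
\eta=\tfrac1{d!}\,p_*(\xi^r\cap[W])\in\CH^d(\fP^d),
\]
where $\xi$ is the hyperplane class.

By Theorem~\ref{thm:foliated} and Lemma~\ref{lem:ops}(iii), $\eta$ is standard. That is, it is a combination of boundary strata decorated by $\psi_h$, $c_1(H|_{p_h})$ and Chern classes of $R\pi_{v*}H$. Over the space of stable maps, $c_1(H)$ is tautological. By Section~\ref{sec:operators}, $\eta$ pulls back to a tautological operator.

The map $W\to\PP(\pi_*H)$ has degree $d!$. So $\rho_*\eta=1$, which gives (i).

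\smallskip\noindent{\sc Step II. Vanishing.}
Call a section of $H$ on an $n$-pointed curve $C$ \emph{good} if, on every component, it has a simple zero at a nonspecial point. Such a zero deforms uniquely. So at any point of $W$ above a good section, exactly one $q_l$ lies at that zero. Every component of $C$ then carries a marking, and the $(n+d)$-pointed map is tame.

We estimate the codimension of the sections that are not good. Below, $O(1)$ denotes a bound independent of $N$. Let $C_w$ be a component, on which $H$ has degree $d_w\ge N$. The restrictions of global sections to $C_w$ include all sections vanishing at the nodes, so they form a space of dimension at least $d_w-O(1)$. A nonzero restriction with no simple nonspecial zero has at most $d_w/2$ distinct nonspecial zeros. Such restrictions depend on at most $d_w/2+1$ parameters.

Hence the sections that are not good have codimension at least $N/2-O(1)$ in every fiber of $p$. For $N$ large, they lie in a closed substack
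\[
\Sigma\subset\PP(\pi_*H)\times_\fP\sM_0^0,\qquad\dim\Sigma<r.
\]
For $c'$ as in (ii), the class $\rho_*([W]\cap p^*c')$ is supported on $\Sigma$. As $\Sigma$ is Deligne--Mumford, $\xi^r$ annihilates its Chow groups. Therefore
\[
\rho_*(\eta\cap c')=\tfrac1{d!}\,p_*\big(\xi^r\cap\rho_*([W]\cap p^*c')\big)=0.\qedhere
\]
\end{proof}

\section{Assembling the proofs}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:A}}

\noindent{\sc Step I. Markings and curve classes.}
We may assume $n\ge1$, since a class on $\Mbar_g$ is recovered from its pullback to $\Mbar_{g,1}$ by multiplying by $\psi_1/(2g-2)$ and pushing forward.

It also suffices to treat the sum $\GW_{g,n,e}(\alpha)$ over the finitely many classes $\beta$ of degree $e$. Indeed, choose $\theta\in H^2(\cX_b)$ taking distinct values on these classes. Inserting $\theta$ at $l$ extra markings and forgetting them gives $\sum_\beta(\theta\cdot\beta)^l\,\GW_{g,n,\beta}(\alpha)$. A Vandermonde matrix then recovers each term.

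\smallskip\noindent{\sc Step II. Extending the insertion.}
We use two theorems of Deligne on smooth projective families \cite[Th\'eor\`emes 4.1.1 and 4.2.6]{Del}. First, every monodromy invariant class on a fiber is restricted from any smooth compactification of the total space. Second, the monodromy representation is semisimple.

Apply them to $\cE$ over $B\smallsetminus0$. By deformation invariance, the linear map $\alpha\mapsto\GW_{g,n,e}(\alpha)$ factors through the monodromy coinvariants of $H^*(\cX_b^n)$. By semisimplicity we may take $\alpha$ invariant. It is then the restriction of a class on $\cE$, which we also call $\alpha$.

Extend the relative virtual class to $\sM^0$, cap with $\alpha$, and push forward to $\Mbar_{g,n}\times B$. The restrictions of this class over $b$ and over $0$ agree, so
\begin{equation}\label{eq:limit}
\GW_{g,n,e}(\alpha)=\mathsf{st}_*(\alpha\cap V^0).
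\end{equation}

\smallskip\noindent{\sc Step III. Splitting.}
Take $d$ and $\eta$ from Proposition~\ref{prop:eta}. By Proposition~\ref{prop:tame} and excision, $V^d=\nu+c'$, where $\nu$ is a glued class and $c'$ is supported on maps that are not tame. Hence
\[
V^0=\rho_*(\eta\cap V^d)=\rho_*(\eta\cap\nu).
\]
Each map $\sM_\Gamma\to\Mbar_{g,n+d}(\PP^m,e)$ factors through a gluing map. So $\eta$ pulls back to a sum of products of operators at the vertices, and $\eta\cap\nu$ is again a glued class.

Consider one of its terms, cap it with $\alpha$, and push it from $\sM_\Gamma$ to $\prod_v\Mbar_{g_v,n_v}(D_{I_v},\beta_v)$. By \eqref{eq:glued}, the result has the form
\[
\ev^*(\alpha')\cap\prod_v\big(\gamma_v\cap[\Mbar_{g_v,n_v}(D_{I_v},\beta_v)]^\vir\big).
\]
Here the $\gamma_v$ are tautological operators, and $\alpha'$ is a class on $\prod_hD_{I_{v(h)}}$ pushed forward from the last factor of \eqref{eq:glued}. The K\"unneth decomposition of $\alpha'$ writes this as a sum of products over the vertices.

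The map from this product to $\Mbar_{g,n}$ stabilizes each vertex and then applies forgetful and gluing maps. Vertices that are contracted contribute numbers. By Lemma~\ref{lem:operators}, the pushforward lies in the tautological span of the GW cycles of the strata. By \eqref{eq:limit}, so does $\GW_{g,n,e}(\alpha)$.\qed

\subsection{Proof of Theorem~\ref{thm:B}}
Run the same proof in Chow. In Step~I, take $\theta$ to be a divisor on $\cX$. In Step~II, the insertion extends to $\cE$ by hypothesis. Equation~\eqref{eq:limit} holds because $B$ is open in $\A^1$, so every Chow class on $\Mbar_{g,n}\times B$ is pulled back from $\Mbar_{g,n}$. In Step~III, the split diagonals provide the K\"unneth decompositions.\qed

\subsection{Strata of toric degenerations}
Let $P=\prod_a\PP^{m_a}$, with dense torus $T_P$. Let $\Lambda=\prod_a\Lambda_a$ be the product of the hyperplanes $x_0+\dots+x_{m_a}=0$. Let $W\to P$ be a toric morphism from a smooth projective toric variety, which on dense tori is surjective with connected kernel. We say that $Y=W\times_P\Lambda$ is of \emph{linear type}.

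\begin{lemma}\label{lem:linear}
A variety of linear type is smooth and has split diagonal. All its GW cycles are tautological, in Chow and in cohomology.
\end{lemma}

\begin{proof}
Split the map of tori, so that $T_P$ acts on $W$. Then
\[
Y=\Lambda\times_{[P/T_P]}[W/T_P].
\]
This is smooth because $\Lambda\to[P/T_P]$ is smooth. Each torus orbit of $W$ is the product of its image in $P$ and a torus. So $Y$ is stratified by open subsets of affine spaces, and excision shows that its diagonal splits. In particular its cohomology is algebraic, and it suffices to work in Chow.

We use induction on $\sum m_a$. If $P$ is a point, then $Y$ is toric or empty. The Chow GW cycles of a smooth projective toric variety are tautological by torus localization \cite{GP}.

Otherwise, degenerate $\Lambda_1$ to the normal cone of $D=\Lambda_1\cap\{x_0=0\}$. The strict transforms of the coordinate divisors have no common point, and together with the special fiber they form an snc divisor. So they extend $\Lambda\to[P/T_P]$ to the degeneration, and the extension is smooth on the total space and on each stratum. Pulling back $[W/T_P]$ gives a degeneration of $Y$ over $\A^1$. It is trivial over $\Gm$, so all Chow classes of $Y$ extend to it.

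The strata of the degeneration of $\Lambda_1$ are:
\begin{itemize}
\item $\Lambda_1\cong\PP^{m_1-1}$, with coordinates $x_1,\dots,x_{m_1}$;
\item the hyperplane $D\subset\PP^{m_1-1}$;
\item the preimage of $D$ in the bundle $\PP(\cO(1)\oplus\cO)\to\PP^{m_1-1}$.
\end{itemize}
The last two are empty if $m_1=1$. In each case the coordinate divisors are restricted from toric divisors on the ambient toric variety $Q$ just named. The fiber product
\[
\Big(Q\times\prod_{a>1}\PP^{m_a}\Big)\times_{[P/T_P]}[W/T_P]
\]
is a smooth projective toric variety. Its torus is the product of the torus of the first factor with the kernel of $T_W\to T_P$. Hence the strata of the degeneration of $Y$ are of linear type, with $\PP^{m_1}$ either removed or replaced by $\PP^{m_1-1}$. Theorem~\ref{thm:B} completes the induction.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:C}}
The ambient toric variety $\PP$ is smooth along $X$, so after a toric resolution we may assume it is smooth. The smooth complete intersections of the given type are parameterized by an open subset of an affine space. It therefore suffices to treat one of them.

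Choose integer heights $\nu_a(u)$, for the lattice points $u\in\Delta_a$, that induce the triangulation of the Cayley polytope. Apply toric semistable reduction \cite{KKMS}. After multiplying the heights by a positive integer, it gives a smooth toric degeneration $\mathcal P\to\A^1$ of $\PP$ on which, for each $a$, the monomials $t^{\nu_a(u)}x^u$ span a base point free linear system. By Bertini's theorem, the intersection $\cX$ of general members of these systems is smooth and transverse to all toric strata. It is a degeneration of a complete intersection of the given type, and ambient classes extend to it.

Let $W$ be a stratum of $\mathcal P_0$, and let $(w,1)$ be an interior point of its cone. The monomials of the $a$th system that do not vanish on $W$ are indexed by the set $\sigma_a$ where $\nu_a(u)+\langle w,u\rangle$ is minimal. The union of the sets $\sigma_a\times\{e_a\}$ is the vertex set of a cell of the triangulation, which is a unimodular simplex. So the map
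\[
W\to\prod_a\PP^{|\sigma_a|-1}
\]
is surjective on tori, with connected kernel. Thus $\cX\cap W$ is empty or of linear type. Lemma~\ref{lem:linear} and Theorems~\ref{thm:A} and~\ref{thm:B} give the conclusion.

It remains to check the hypothesis for $m$ hypersurfaces of multidegrees $(d_{al})_l$ in $\prod_l\PP^{r_l}$. In suitable lattice coordinates, the Cayley polytope is
\[
\Big\{(\mu,x)\ :\ \mu_a\ge0,\quad\textstyle\sum_a\mu_a=1,\quad0\le x_{l,1}\le\dots\le x_{l,r_l}\le\sum_ad_{al}\,\mu_a\ \text{ for all }l\Big\}.
\]
It is obtained from a unimodular simplex by repeatedly replacing a polytope $\Delta$ by
\[
\{(u,x):u\in\Delta,\ 0\le x\le\ell(u)\},
\]
where $\ell$ is an integral affine function that is nonnegative on $\Delta$. This operation preserves the existence of a regular unimodular triangulation, by the chimney lemma \cite[Section~2]{HPPS}.\qed

\end{document}
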